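\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the $k$-in-a-tree theorem\\
  for graphs of girth at least~$k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  For $k\geq 5$, Liu and Trotignon described the graphs of girth at
  least $k$ in which $k$ given vertices lie in no induced tree, and
  showed how to find the tree or the obstruction in time $O(n^4)$.

  We give a short, self-contained proof of their theorem. It rests on
  one counting argument about minimal connected subgraphs, which
  replaces the inductions and the case-by-case constructions of trees.
  The proof translates directly into an $O(nm)$-time algorithm, and
  this algorithm also has a linear-time implementation.
\end{abstract}

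\noindent AMS Mathematics Subject Classification: 05C75, 05C85, 05C05

\noindent Key words: induced tree, $k$-in-a-tree, girth, minimal
connected subgraph, algorithm.

\section{Introduction}

The \emph{$k$-in-a-tree} problem asks whether $k$ given vertices of a
graph belong to a common induced tree. It is NP-complete when $k$ is
part of the input~\cite{DP}. The case $k=3$, a basic tool for
detecting induced subgraphs, was solved in time $O(n^4)$ by Chudnovsky
and Seymour~\cite{CS}. Lai, Lu and Thorup improved the running time:

\begin{theorem}[see \cite{LLT}]
  \label{th:three}
  Three-in-a-tree can be decided in time $O(m\log^2 n)$ in connected
  graphs.
\end{theorem}

For four vertices, Derhy, Picouleau and Trotignon settled the case of
girth at least~4:

\begin{theorem}[see \cite{DPT}]
  \label{th:four}
  Four-in-a-tree can be decided in time $O(nm)$ in connected
  triangle-free graphs.
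\end{theorem}

Liu and Trotignon~\cite{LT} then treated every $k\geq 5$ in graphs of
girth at least $k$ (see also~\cite{T}). They found two obstructions.
A \emph{$k$-structure} is a cycle of length $k$ with a path hanging
from each vertex. A \emph{$K_4$-structure}, relevant only for $k=6$,
is a $K_4$ with every edge subdivided once and a path hanging from each
of the six new vertices. In both, the vertices to be covered are the
free ends of the paths. Their theorem, which is
Theorem~\ref{th:main} below, says that the tree fails to exist exactly
when one of these structures \emph{decomposes} the graph, that is,
when certain cutsets of the structure remain cutsets in the whole
graph.

The proof in~\cite{LT}, the only earlier one we know, has three parts:
adding the given vertices to a tree one at a time, growing a graph
around a $K_4$-structure, and growing a graph around a $k$-structure.
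Each part has its own induction and its own list of cases, in which
trees are built explicitly.

Our proof builds no tree explicitly. In Section~\ref{sec:link}, a
count shows that a minimal connected induced subgraph containing the
given vertices is a tree or a $k$-structure. In Section~\ref{sec:k},
we consider a vertex $w$ that bypasses a cut-vertex of a $k$-structure
$K$. If there is no tree, the neighbors of $w$ obey a local rule.
This rule forces $w$ to bypass other cut-vertices of $K$, so it applies
again, and two more applications give both $k=6$ and the
$K_4$-structure. In Section~\ref{sec:K4}, the $K_4$-structure is
handled by applying this result to the $6$-structures inside it.
Section~\ref{sec:main} deduces the theorem, with running time $O(nm)$
in place of $O(n^4)$.

Several ingredients are due to Liu and Trotignon: the two structures,
the reason why they exclude a tree, and the local rule
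(Lemma~\ref{l:rule}), which appears, together with the path used to
find $w$, in the proof of their Lemma~4.1. Our Lemma~\ref{l:min} is a
form of their Lemma~2.3. Passing to a minimal connected subgraph is a
standard device, familiar for three vertices. What is new here is the
direct derivation of these two lemmas, the iteration of the rule, and
the reduction of the $K_4$-structure to the $6$-structure.

\subsection*{Notation and conventions}

Graphs are finite and simple, with $n$ vertices and $m$ edges.
Subgraphs are induced and are identified with their vertex sets. We
write $N_H(w)$ for the set of neighbors of $w$ in $H$. A \emph{square}
is a cycle of length~4.

In Sections~\ref{sec:link}--\ref{sec:K4}, $k\geq 5$ is an integer, $G$
is a graph of girth at least $k$, not necessarily connected, and $X$ is
a set of $k$ vertices of degree one, the \emph{terminals}. A
\emph{connector} is a connected subgraph of $G$ that contains $X$, and
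a \emph{covering tree} is a connector that is a tree. A set
$S\subseteq V(G)\sm X$ \emph{isolates} a terminal $x$ if the component
of $G\sm S$ that contains $x$ contains no other terminal. In that case
every connector meets $S$. We often write $v$ for $\{v\}$.

\section{Linking the terminals}
\label{sec:link}

A \emph{$k$-structure} is a subgraph formed by $k$ disjoint paths
$P_i=x_i\cdots s_i$ of length at least one, its \emph{legs}, where
$x_1,\dots,x_k$ are the terminals in some order and the edges between
different legs are exactly those of the cycle $s_1s_2\cdots s_ks_1$.
Subscripts are taken modulo $k$, and $s'_i$ is the neighbor of $s_i$
in $P_i$.

\begin{lemma}
  \label{l:min}
  Every inclusion-wise minimal connector $H$ is a tree or a
  $k$-structure.
\end{lemma}

\begin{proof}
  Suppose that $H$ is not a tree, and let $C$ be an induced cycle of
  $H$. For $v\in C$, the path $C\sm v$ lies in one component of
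  $H\sm v$. By minimality, this component misses some terminal $x_v$,
  and $x_v\neq v$ since $v$ has degree at least two. The component
  $D_v$ of $H\sm v$ that contains $x_v$ is disjoint from $C$. So $D_v$
  is a component of $H\sm C$, and $v$ is its unique neighbor in $C$.

  The sets $D_v$, $v\in C$, are therefore distinct components of
  $H\sm C$. Each contains a terminal, so $|C|\leq k$. By the girth,
  $|C|=k$, and hence $X=\{x_v : v\in C\}$. For each $v\in C$, take a
  shortest path from $x_v$ to $v$ in $D_v\cup v$. These paths form a
  $k$-structure, which equals $H$ by minimality.
\end{proof}

A minimal connector inside a given connector $H$ can be found in time
$O(nm)$ by \emph{pruning}: examine each non-terminal vertex $v$ once,
and if some component of $H\sm v$ contains $X$, replace $H$ by that
component. A vertex that survives its examination separates two
terminals from then on, so the final connector is minimal.

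\section{The $k$-structure}
\label{sec:k}

A $k$-structure \emph{decomposes} $G$ if $s_i$ isolates $x_i$ in $G$
for every $i$.

\begin{lemma}
  \label{l:rule}
  Suppose that $G$ has no covering tree, and let $K$ be a
  $k$-structure such that $s_i$ does not isolate $x_i$ in $G$. Then
  some vertex $w\notin K$ has exactly two neighbors in $K\sm P_i$, one
  in $\{s_{i+1},s'_{i+2}\}$ and one in $\{s_{i-1},s'_{i-2}\}$.
\end{lemma}

\begin{proof}
  Say $i=1$. The graph $T=K\sm P_1$ is a tree with leaves
  $x_2,\dots,x_k$, and its vertices of degree three form the path
  $s_3\cdots s_{k-1}$. Take a shortest path from $x_1$ to $T$ in
  $G\sm s_1$ and remove its last vertex. This leaves a path
  $Q=x_1\cdots w$, disjoint from $T$, in which only $w$ has neighbors
  in $T$. No vertex of $P_1\sm s_1$ has a neighbor in $T$, so
  $w\notin K$.

  By Lemma~\ref{l:min}, pruning the connector $T\cup Q$ gives a
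  $k$-structure $L$. Every cycle of $T\cup Q$ meets $Q$ exactly in
  $w$, so the leg of $L$ that starts at $x_1$ is $Q$. Then $L\sm Q$ is
  a connected subgraph of $T$ containing all the leaves of $T$, so
  $L\sm Q=T$.

  Write the cycle of $L$ as $wu_2\cdots u_kw$. Since $T=L\sm Q$, we
  have $N_T(w)=\{u_2,u_k\}$, and the vertices of degree three in $T$
  form the path $u_3\cdots u_{k-1}$. After reversing this cycle if
  necessary, $u_j=s_j$ for $3\leq j\leq k-1$. As $k\geq 5$, it follows
  that $u_2$ is a neighbor of $s_3$ in $T$ other than $s_4$, that is,
  $u_2\in\{s_2,s'_3\}$. In the same way, $u_k\in\{s_k,s'_{k-1}\}$.
\end{proof}

We now apply Lemma~\ref{l:rule} to the graph $K\cup w$, where the
vertex that it provides can only be $w$ again.

\begin{lemma}
  \label{l:six}
  Under the assumptions of Lemma~\ref{l:rule}, $k=6$ and some vertex
  $w\notin K$ satisfies $N_K(w)=\{s'_{i-2},s'_i,s'_{i+2}\}$.
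\end{lemma}

\begin{proof}
  Say $i=1$, and let $w$ be given by Lemma~\ref{l:rule}. It has a
  neighbor in $P_2\cup P_3$ and a neighbor in $P_{k-1}\cup P_k$, so it
  has neighbors in two different legs. We claim that for every $j$,
  \begin{equation}
    \label{e:step}
    \text{if $w$ is adjacent to $s'_j$, then }
    N_{K\sm P_j}(w)=\{s'_{j-2},s'_{j+2}\}.
  \end{equation}
  Indeed, $w$ then joins $P_j\sm s_j$ to another leg, so $s_j$ does not
  isolate $x_j$ in $K\cup w$. By Lemma~\ref{l:rule} applied to
  $K\cup w$, the vertex $w$ has exactly two neighbors in $K\sm P_j$,
  one in $\{s_{j+1},s'_{j+2}\}$ and one in $\{s_{j-1},s'_{j-2}\}$. An
  edge $ws_{j\pm1}$ would close a square $ws'_js_js_{j\pm1}w$. This
  proves~\eqref{e:step}.

  Since $ws_2s_1s_kw$ cannot be a square, $w$ is adjacent to $s'_3$ or
  to $s'_{k-1}$, and by symmetry we may assume the former.
  By~\eqref{e:step} with $j=3$, the neighbors of $w$ in $K\sm P_3$ are
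  $s'_1$ and $s'_5$. So~\eqref{e:step} applies with $j=1$, and the
  neighbors of $w$ in $K\sm P_1$ are $s'_3$ and $s'_{k-1}$. Comparing
  the two lists gives $N_K(w)=\{s'_1,s'_3,s'_5\}$ and $s'_5=s'_{k-1}$,
  whence $k=6$.
\end{proof}

\section{The $K_4$-structure}
\label{sec:K4}

Let $k=6$. A \emph{$K_4$-structure} is a subgraph whose vertex set is
the disjoint union of a set $\{a,b,c,d\}$ of four \emph{corners} and of
six paths $P_{pq}=x_{pq}\cdots s_{pq}$ of length at least one, indexed
by the unordered pairs of corners. The vertices $x_{pq}$ are the
terminals, and the edges outside the paths are exactly the twelve edges
$ps_{pq}$, $qs_{pq}$. The structure \emph{decomposes} $G$ if, for every
pair $pq$, each of the sets $\{p,q\}$ and $\{s_{pq}\}$ isolates
$x_{pq}$ in $G$.

The graph $K\cup w$ of Lemma~\ref{l:six} is a $K_4$-structure. For
$i=1$, its corners are $w,s_1,s_3,s_5$, and its paths are
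$P_2,P_4,P_6$ and $P_j\sm s_j$ for $j=1,3,5$. The last three have
length at least one because $s'_j$, being adjacent to $s_j$ and $w$, is
not a terminal. Conversely, deleting any corner of a $K_4$-structure
leaves a $6$-structure.

\begin{lemma}
  \label{l:K4}
  If $k=6$ and $G$ has no covering tree, then every $K_4$-structure $M$
  of $G$ decomposes $G$.
\end{lemma}

\begin{proof}
  By symmetry, it is enough to consider the pair $ab$.

  Suppose that $\{a,b\}$ does not isolate $x_{ab}$. Then $b$ does not
  isolate $x_{ab}$ in $G\sm a$. Apply Lemma~\ref{l:six} in $G\sm a$,
  with $i=1$, to the $6$-structure $M\sm a$, where
  $(s_1,\dots,s_6)=(b,s_{bc},c,s_{cd},d,s_{bd})$. We get a vertex
  $w\neq a$ adjacent to $s'_1=s_{ab}$ and $s'_3=s_{ac}$. Then
  $ws_{ab}as_{ac}w$ is a square, a contradiction.

  Suppose now that $s_{ab}$ does not isolate $x_{ab}$. Apply
  Lemma~\ref{l:six} in $G$, with $i=1$, to the $6$-structure $M\sm d$,
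  where $(s_1,\dots,s_6)=(s_{ab},b,s_{bc},c,s_{ac},a)$. We get a
  vertex $w\notin\{a,b\}$ with neighbors in $P_1=P_{ab}$ and
  $P_3=P_{bc}$. This is impossible, since $\{a,b\}$ isolates $x_{ab}$.
\end{proof}

\section{The main result}
\label{sec:main}

The following is Theorem~5.1 of~\cite{LT}, with $O(nm)$ in place of
$O(n^4)$.

\begin{theorem}
  \label{th:main}
  Let $X$ be a set of $k\geq 5$ vertices of degree one in a connected
  graph $G$ of girth at least $k$. Exactly one of the following
  statements is true:
  \begin{itemize}
  \item[(i)] some $k$-structure with terminal set $X$ decomposes $G$;
  \item[(ii)] $k=6$ and some $K_4$-structure with terminal set $X$
    decomposes $G$;
  \item[(iii)] some induced tree of $G$ contains $X$.
  \end{itemize}
  The structure or the tree can be found in time $O(nm)$, with $k$ part
  of the input.
\end{theorem}

\begin{proof}
  Suppose that (iii) fails. By Lemma~\ref{l:min}, $G$ contains a
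  $k$-structure. If it does not decompose $G$, then
  Lemma~\ref{l:six} gives $k=6$ and a $K_4$-structure, which decomposes
  $G$ by Lemma~\ref{l:K4}. So at least one statement is true.

  Under (i), every connector contains the cycle $s_1\cdots s_ks_1$, so
  (iii) fails. Under (ii), every connector contains all the $s_{pq}$
  and meets every pair of corners. It thus contains three corners and
  the cycle of length six through them, so again (iii) fails. Finally,
  if $M$ is a $K_4$-structure, then no cycle lies in all four
  connectors $M\sm a$, $M\sm b$, $M\sm c$, $M\sm d$. So (ii)
  excludes~(i).

  For the algorithm, note that the absence of a covering tree is used
  only to ensure that a pruning returns a $k$-structure. We can
  therefore follow the proofs on any input, and stop as soon as a
  pruning returns a tree. First prune $G$. If the resulting
  $k$-structure decomposes $G$, output it. Otherwise follow the proof
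  of Lemma~\ref{l:six}, which takes three prunings, to get a
  $K_4$-structure. If this structure decomposes $G$, output it.
  Otherwise follow the proof of Lemma~\ref{l:K4} for a pair that
  violates the definition. That proof ends in a contradiction unless
  one of its three prunings returns a tree, so one of them does. In
  all we perform at most seven prunings and $O(k)$ further graph
  searches, in total time $O(nm)$.
\end{proof}

As in~\cite{LT}, the results quoted in the introduction supply the two
remaining values of $k$. This is the only place where we use them.

\begin{theorem}
  For $k\geq 3$, the $k$-in-a-tree problem can be decided in time
  $O(nm)$ in connected graphs of girth at least $k$.
\end{theorem}

\begin{proof}
  Theorems~\ref{th:three} and~\ref{th:four} cover $k\leq 4$. For
  $k\geq 5$, attach a new vertex of degree one to each given vertex,
  and let $X$ be the set of new vertices. The girth is unchanged, and
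  $X$ lies in an induced tree if and only if the given vertices do.
  Now apply Theorem~\ref{th:main}.
\end{proof}

\noindent{\bf Remark:} Although this is not needed above, the algorithm
of Theorem~\ref{th:main} can be made to run in time $O(m)$. Only the
test of the first $k$-structure and the prunings have to be sped up.
For the test, let $C$ be the cycle of the structure. Then $s_i$
isolates $x_i$ if and only if the component of $G\sm C$ containing
$x_i$ has no neighbor in $C\sm s_i$. So one search of $G\sm C$ handles
all $i$.

To find a minimal connector inside a connector $H$, let
$B_0=\{x_1\},B_1,\dots,B_r$ be the breadth-first layers of $H$. Start
with $S=\emptyset$. For $j=r,\dots,0$, add to $S$ a minimal set
$S_j\subseteq B_j$ that contains $X\cap B_j$ and a neighbor of every
component of the current $S$. By minimality, each non-terminal
$v\in S_j$ is the only neighbor in $S_j$ of one such component $D$.
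Inductively, after step $j$ every component of $S$ contains a terminal
and meets $B_j$. Hence the next step is possible, and the final $S$ is
a connector. It is minimal because each $v$ as above separates its
component $D$ from $x_1$ in $S$.

Step $j$ needs only the partition of $S_{j+1}$ by the components of
$S$. We obtain $S_j$ by greedy deletion from $B_j$, keeping for each
component a count of its remaining neighbors. We obtain the new
partition by one search of the graph formed by $S_j$ and the old
components, each contracted to a vertex. This takes time linear in the
number of edges incident with $B_j$, so the total is $O(m)$.

\end{document}
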